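\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sk}{\mathrm{S}}
\newcommand{\Ld}{\mathrm{L}_\delta}
\newcommand{\RN}{\mathrm{R}_N}
\newcommand{\AN}{\mathrm{A}_N}
\newcommand{\M}{\mathrm{M}}
\newcommand{\dz}{\partial_z}
\newcommand{\dc}{\partial_{\overline z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Quasi-everywhere potential recovery in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astala, Faraco and Rogers proved that Bukhgeim's formula recovers a potential with $s\ge1/2$ derivatives in $L^2$ outside a set of dimension $2-s$. We show that the exceptional set has zero capacity. This gives the optimal bound $2-2s$, including at $s=1/2$. We also show that the logarithmic Riesz means of the formula require no smoothness. They converge almost everywhere to any potential $V$ for which $H^1$ embeds compactly in $L^2(|V|)$. If $V$ has $s>0$ derivatives in $L^p$, $p>1$, they converge outside a set of zero $(s,p)$-capacity. Conversely, every compact set of zero capacity is a set of divergence for some bounded potential of that regularity.
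\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in the plane, and let $V$ be a complex-valued function on $\Omega$, extended by zero. We wish to compute the value of $V$ at a given point from the boundary data of the solutions to $\Delta u=Vu$.

Our standing assumptions are that
\begin{equation}\label{hyp}
H^1(\Omega)\ \text{ embeds compactly in }\ \HH:=L^2(\Omega,|V|\,dz),
\end{equation}
and that $-\Delta+V$ has trivial kernel in $H^1_0(\Omega)$. Condition \eqref{hyp} implies that $V\in L^1$. It holds in the Kato class, defined by
$$
\lim_{\delta\to0}\ \sup_z\int_{|z-\eta|<\delta}|V(\eta)|\log\frac1{|z-\eta|}\,d\eta=0,
$$
and so in $L\log L$ and in $L^p$ for all $p>1$. By the Fredholm alternative, each $f\in H^{1/2}(\partial\Omega)$ is the trace of exactly one solution $u=P_Vf\in H^1(\Omega)$. The Dirichlet-to-Neumann ({\small DN}) map is given by
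$$
\big\langle\Lambda_V[f],v\big\rangle=\int_\Omega\nabla u\cdot\nabla v+Vuv,\qquad v\in H^1(\Omega).
$$

The problem has its origin in Calder\'on's question on conductivities, which was solved in the plane by Nachman \cite{N} and, for bounded conductivities, by Astala and P\"aiv\"arinta \cite{AP}. General potentials became accessible with the quadratic phases of Bukhgeim \cite{B}. Uniqueness in $L^p$ was then proved for $p>2$ in \cite{BIY} and for $p>4/3$ in \cite{BTW}. Recently it was proved for $p>1$ by C\^arstea and Wang \cite{CW} and by Feizmohammadi \cite{F}. Lakshtanov and Vainberg \cite{LV} reconstructed generic real $L^p$-potentials. Our starting point is the pointwise reconstruction of Astala, Faraco and Rogers~\cite{AFR}.

To state the results, we write
$$
\psi(z)=\psi_{k,x}(z)=\tfrac k8(z-x)^2,\qquad x\in\Omega,\quad k\in\Z.
$$
In Section~\ref{sol} we construct Bukhgeim solutions $u_{k,x}=e^{i\psi}(1+w)$ under \eqref{hyp}, for large $|k|$. Their traces can be found as in \cite[Theorem 1.1]{AFR}.

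\begin{thm}\label{bdry}
There are compact operators $\Gamma_{k,x}$ on $H^{1/2}(\partial\Omega)$, given explicitly in terms of $\Lambda_V-\Lambda_0$, such that for all $x\in\Omega$ and all large $|k|$,
$$
u_{k,x}|_{\partial\Omega}=(\I-\Gamma_{k,x})^{-1}\big[e^{i\psi}|_{\partial\Omega}\big].
$$
\end{thm}

Thus the {\small DN} map provides the numbers
$$
B_k(x)=\tfrac{|k|}{4\pi}\Big\langle(\Lambda_V-\Lambda_0)(\I-\Gamma_{k,x})^{-1}[e^{i\psi}],\,e^{i\overline\psi}\Big\rangle,
$$
where we set $B_k(x)=0$ if the inverse does not exist.

Let $G_s$ be the Bessel kernel, $\widehat{G_s}(\xi)=(1+|\xi|^2)^{-s/2}$, and let $L^{s,p}=G_s*L^p(\R^2)$. A function $G_s*g$ is given its value wherever the integral converges absolutely. The associated capacity is
$$
C_{s,p}(E)=\inf\big\{\|g\|_p^p\,:\,g\ge0,\ G_s*g\ge1\text{ on }E\big\}.
$$
For $0<sp\le2$, sets of zero capacity have Hausdorff dimension at most $2-sp$, and this value is attained by compact sets \cite[Section 5.1]{AH}.

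It was proved in \cite[Theorem 1.2]{AFR} that $B_k(x)\to V(x)$ outside a set of dimension at most $2-s$ when $V\in L^{s,2}$ with $1/2\le s<1$. If $s<1/2$ there can be divergence on a set of positive measure \cite[Theorem 1.4]{AFR}. Tejero \cite{T} overcame this by mollifying $B_k$ in the variable $x$. In this way he recovered potentials in $H^s$, $s>0$, outside a set of dimension at most $2-2s$. He also gave a formula with $x$ fixed, averaging over frequencies and rotations, for $H^s$-potentials which are $C^2$ near $x$.

We keep $x$ fixed and apply a classical summation method in $k$. The logarithmic Riesz means of a sequence $(c_k)$ are
$$
\RN[c_k]=\frac1{\log^2N}\sum_{1\le|k|\le N}\frac{\log(N/|k|)}{|k|}\,c_k,\qquad N=3,4,\dots
$$
The weights are nonnegative, each tends to zero, and their sum tends to one. Thus $\RN[c_k]\to c$ whenever $c_k\to c$ as $|k|\to\infty$, and finitely many terms have no effect on the limit. The following is our main result.

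\begin{thm}\label{main}
For every $V$ satisfying the standing assumptions,
$$
\lim_{N\to\infty}\RN[B_k(x)]=V(x),\quad\text{a.e. }x\in\Omega.
$$
If $V$ is the restriction to $\Omega$ of a member of $L^{s,p}$, with $1<p<\infty$ and $0<s\le2/p$, then this holds outside a set $E$ with $C_{s,p}(E)=0$. In particular $\dim_HE\le2-sp$.
\end{thm}

The first assertion contains the uniqueness theorems of \cite{CW,F}. For potentials in the Kato class, the proof gives convergence at every point which satisfies the Lebesgue-type condition \eqref{regular} below.

The main difficulty is the nonlinear part of $B_k(x)$. In \cite{CW} it is controlled by integrating in $x$ and treating finitely many Born terms separately from the tail. Here we do not integrate in $x$, and \eqref{hyp} gives no rate of decay for the tail. Instead we split the Cauchy kernels into smooth and short-range parts. The smooth parts contribute $o(1)$. We control the whole short-range Born series by a sublevel set estimate for its phases.

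We also determine the size of the exceptional set for the original formula, with no summation.

\begin{thm}\label{plain}
Let $V\in L^{s,p}$ be supported in $\Omega$, with $1<p\le2$ and $1/p\le s<2/p$. Then
$$
E=\big\{x\in\Omega\,:\,B_k(x)\not\to V(x)\ \text{ as }\ k\to\infty\big\}
$$
satisfies $C_{sp/2,2}(E)=0$, and so $\dim_HE\le2-sp$. In particular, if $V\in L^{s,2}$ with $1/2\le s<1$, then $C_{s,2}(E)=0$ and $\dim_HE\le2-2s$.
\end{thm}

When $p=2$ and $s>1/2$, the dimension bound can also be obtained by combining \cite{AFR} with the results of Barron, Erdo\u gan and Harris \cite{BEH} or Eceizabarrena and Ponce-Vanegas \cite{EP} on the nonelliptic Schr\"odinger equation. Those results lose an arbitrarily small amount of regularity, so they give neither the capacity nor the endpoint $s=1/2$, where the bound now drops from $3/2$ to $1$. For the elliptic equation, see \cite{SS,BBCR}.

Finally we prove a converse.

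\begin{thm}\label{sharp}
Let $1<p<\infty$ and $0<s\le2/p$, and let $E\subset\Omega$ be compact with $C_{s,p}(E)=0$. Then there is a potential $V\in L^{s,p}$, compactly supported in $\Omega$, with $0\le V\le1$, such that $\RN[B_k(x)]$ has no limit for any $x\in E$. For $s$ and $p$ as in Theorem~\ref{plain}, $B_k(x)$ has no limit there either.
\end{thm}

Thus all of the dimension bounds above are best possible. In Theorem~\ref{main}, and in Theorem~\ref{plain} with $p=2$, the compact sets on which the recovery can fail are exactly those of zero capacity. In Theorem~\ref{plain} with $p<2$ we claim sharpness only for the dimension.

\section{The Bukhgeim solutions}\label{sol}

Write $\psi+\overline\psi=k\phi$, where $\phi(z)=\phi_x(z)=\frac14\operatorname{Re}(z-x)^2$, and set
$$
\T_k[F](x)=\frac{|k|}{4\pi}\int e^{ik\phi_x(z)}F(z)\,dz.
$$
We will use the Gaussians
$$
W_{a,t}(z)=\frac1{4\pi\sqrt{a^2+t^2}}\exp\Big(-\frac{z_1^2}{4(a+it)}-\frac{z_2^2}{4(a-it)}\Big),\qquad a\ge0,\ t\in\R,
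$$
with $(a,t)\ne(0,0)$. Their Fourier transforms are $e^{-a|\xi|^2-it(\xi_1^2-\xi_2^2)}$, so that $\partial_aW_{a,t}=\Delta W_{a,t}$. With $m=\max\{a,|t|\}$ we have
\begin{equation}\label{gauss}
|W_{a,t}(z)|\le\frac1m\,e^{-a|z|^2/8m^2},\qquad|\nabla W_{a,t}(z)|\le\frac{|z|}{m^2}\,e^{-a|z|^2/8m^2}.
\end{equation}
As observed in \cite{AFR}, $\T_k[F]=W_{0,1/k}*F$ is the nonelliptic Schr\"odinger evolution of $F$ at time $1/k$. In particular, if $F$ is a Schwartz function, then $\T_k[F]\to F$ uniformly as $|k|\to\infty$. By density,
\begin{equation}\label{RL}
\lim_{|k|\to\infty}\ \sup_x\Big|\int e^{ik\phi_x}F\Big|=0,\qquad F\in L^1.
\end{equation}

Fix an open axis-parallel square $Q\supset\overline\Omega$, of diameter $D$. Let $\dc^{-1}$ and $\dz^{-1}$ denote convolution with $1/\pi z$ and $1/\pi\overline z$, and define
$$
\Sk_k[F]=\tfrac14\dc^{-1}\Big[\chi_Qe^{-ik\phi}\,\dz^{-1}\big[e^{ik\phi}VF\big]\Big].
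$$
In terms of kernels, $\Sk_k[F](z)=\int K_k(z,\eta)e^{ik\phi(\eta)}V(\eta)F(\eta)\,d\eta$, where
\begin{equation}\label{kernel}
K_k(z,\eta)=\frac1{4\pi^2}\int_Q\frac{e^{-ik\phi(\omega)}}{(z-\omega)(\overline\omega-\overline\eta)}\,d\omega.
\end{equation}

\begin{lem}\label{contract}
The operator $\Sk_k$ is bounded from $\HH$ to $H^1(Q)$. Moreover $\|\Sk_k\|_{\HH\to\HH}\to0$ as $|k|\to\infty$, uniformly in $x\in\Omega$.
\end{lem}

\begin{proof}
The Cauchy transform $\dc^{-1}$ maps $L^2(Q)$ to $H^1(Q)$, so by \eqref{hyp} it defines a compact operator $\CC:L^2(Q)\to\HH$. Its adjoint is $\CC^*F=-\chi_Q\dz^{-1}[|V|F]$. This gives the first assertion and the factorisation
$$
\Sk_k[F]=-\tfrac14\,\CC\,e^{-ik\phi}\,\CC^*\big[e^{ik\phi}\tfrac V{|V|}F\big].
$$
If $\CC$ were of finite rank, then $\|\CC e^{-ik\phi}\CC^*\|\to0$ would follow from \eqref{RL}. As $\CC$ is a norm limit of such operators, the proof is complete.
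\end{proof}

For large $|k|$ we can therefore solve $w=\Sk_k[1+w]$ by Neumann series. We have $w\in H^1(Q)$ and $\|w\|_\HH\to0$. Differentiating shows that
\begin{equation}\label{green}
\Delta\big(e^{i\psi}\Sk_k[F]\big)=e^{i\psi}VF\quad\text{in }Q,
\end{equation}
so $u_{k,x}=e^{i\psi}(1+w)$ is an $H^1$ solution of $\Delta u=Vu$.

These solutions need not be bounded, and we will require a majorant which is independent of $k$ and $x$. Let $\kappa_\delta(z)=|z|^{-1}\chi_{\{|z|\le\delta\}}$, and define
$$
\Ld[F]=\kappa_\delta*\kappa_\delta*(|V|F),\qquad U_\delta=\sum_{n\ge0}2^n\,\Ld^n[1].
$$
Note that $U_\delta\ge1$, and that $U_\delta$ decreases as $\delta$ decreases.

\begin{lem}\label{majorant}
As $\delta\to0$, we have $\|\Ld\|_{\HH\to\HH}\to0$, and so $U_\delta\to1$ in $\HH$. If $V$ is in the Kato class, then $U_\delta\to1$ uniformly.
\end{lem}

\begin{proof}
We have $\kappa_\delta(z)\le e^{1-|z|/\delta}/|z|$, and the Fourier transform of the right-hand side is $2\pi e(\delta^{-2}+|\xi|^2)^{-1/2}$. So if $\|F\|_{L^2}\le1$ and $\delta\le1$, then $|\kappa_\delta*F|\le v$ for some $v$ with $\|v\|_{H^1}\le C$ and $\|v\|_{L^2}\le C\delta$. By \eqref{hyp}, a sequence which is bounded in $H^1$ and tends to zero in $L^2$ also tends to zero in $\HH$. Hence the norm of $F\mapsto\kappa_\delta*F$, from $L^2(\R^2)$ to $\HH$, tends to zero. Now $\Ld$ is this operator composed with its adjoint.

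For small $\delta$ we also have $\kappa_\delta*\kappa_\delta(z)\le C\log(1/|z|)\chi_{\{|z|\le2\delta\}}$. In the Kato class this gives $\|\Ld\|_{L^\infty\to L^\infty}\to0$.
\end{proof}

\section{Proof of Theorem~\ref{bdry}}

We check that the argument of \cite[Section 3]{AFR}, which is modelled on that of Nachman \cite{N}, works under \eqref{hyp}. It rests on Alessandrini's identity,
\begin{equation}\label{ale}
\big\langle(\Lambda_V-\Lambda_0)[f],v\big\rangle=\int_\Omega V\,(P_Vf)\,v,\qquad v\in H^1(\Omega),\quad\Delta v=0.
\end{equation}
Let $\mathcal G(z,\eta)=e^{i\psi(z)}K_k(z,\eta)e^{i\overline{\psi(\eta)}}$. For $z\in Q\setminus\overline\Omega$, we have
$$
\partial_\eta\mathcal G(z,\eta)=-\frac{e^{i\psi(z)-i\psi(\eta)}}{4\pi(z-\eta)},\qquad\eta\in Q,
$$
so that $\mathcal G(z,\cdot)$ is harmonic near $\overline\Omega$. By \eqref{ale},
$$
\big\langle(\Lambda_V-\Lambda_0)[f],\mathcal G(z,\cdot)\big\rangle=e^{i\psi(z)}\Sk_k[e^{-i\psi}P_Vf](z),\qquad z\in Q\setminus\overline\Omega.
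$$
The left-hand side is known from the {\small DN} map. The right-hand side defines a function $v_f\in H^1(Q)$. We let $\Gamma_{k,x}[f]$ be its trace on $\partial\Omega$, which can be taken from the outside. As $P_V:H^{1/2}(\partial\Omega)\to\HH$ is compact, so is $\Gamma_{k,x}$, by Lemma~\ref{contract}. The equation for $w$ gives
$$
(\I-\Gamma_{k,x})[u_{k,x}|_{\partial\Omega}]=e^{i\psi}|_{\partial\Omega}.
$$

It remains to show that $\I-\Gamma_{k,x}$ is injective. If $\Gamma_{k,x}[f]=f$, then $v_f-P_Vf$ belongs to $H^1_0(\Omega)$ and is harmonic by \eqref{green}, so it vanishes. Thus $e^{-i\psi}P_Vf$ is a fixed point of $\Sk_k$, and for large $|k|$ it is zero in $\HH$. It follows that $v_f=0$, and hence that $f=0$.\hfill$\Box$

\section{Potential recovery}\label{recovery}

By Theorem~\ref{bdry} and \eqref{ale}, for large $|k|$,
\begin{equation}\label{split}
B_k(x)=\T_k[V](x)+\T_k[Vw](x).
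\end{equation}
We first treat the means of the main term, and then those of the remainder. Write $|\theta|_\TT=\operatorname{dist}(\theta,2\pi\Z)$.

\begin{lem}\label{means}
For $\theta\in\R$ and $N\ge3$,
$$
\big|\RN[\,|k|e^{ik\theta}]\big|\le\frac C{\log^2N}\,\frac1{|\theta|_\TT+1/N}+\frac1{\log N}.
$$
\end{lem}

\begin{proof}
We may suppose that $0<\theta\le\pi$. In terms of Dirichlet kernels,
$$
\log N+\sum_{1\le|k|\le N}\log\frac N{|k|}\,e^{ik\theta}=\sum_{m=1}^{N-1}\log\Big(1+\frac1m\Big)\frac{\sin(m+\frac12)\theta}{\sin\frac\theta2}.
$$
Each term on the right is bounded by $3$. So the sum is $O(N)$, and the terms with $m\le1/\theta$ contribute $O(1/\theta)$. The others also contribute $O(1/\theta)$, by summation by parts.
\end{proof}

This leads us to write $d(z)=d_x(z)=|\phi_x(z)|_\TT$ and to consider the averages
$$
\AN[F](x)=\frac1{\log^2N}\int_\Omega\frac{|F(z)|}{d_x(z)+1/N}\,dz.
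$$
We say that $x\in\Omega$ is a \emph{regular point} of $F$ if
\begin{equation}\label{regular}
\lim_{N\to\infty}\AN[F-F(x)](x)=0.
\end{equation}
The averages are dominated by the translation invariant maximal function
$$
\M[F](x)=\sup_{N\ge3}\frac1{\log^2N}\int_{|z|\le D}\frac{|F(x+z)|}{d_0(z)+1/N}\,dz.
$$
In what follows $(u,v)$ denote the rotated coordinates in which $\phi_0=uv/2$.

\begin{lem}\label{maximal}
The operator $\M$ is of weak type $(1,1)$, and it is bounded on $L^p(\R^2)$ for $1<p\le\infty$.
\end{lem}

\begin{proof}
Where $|\phi_0|>\pi$, the kernels are bounded by $Cd_0^{-1}\log^{-2}(10/d_0)$, uniformly in $N$. This function is integrable over that part of the disc $|z|\le D$, because $|\nabla\phi_0|$ is bounded below there.

Where $|\phi_0|\le\pi$, put $\epsilon=1/\log N\in(0,1)$. Since $d_0+1/N\ge d_0^{1-\epsilon}N^{-\epsilon}$, the kernel is at most $C\epsilon^2|u|^{\epsilon-1}|v|^{\epsilon-1}$. Consider the gamma densities $\gamma_t(u)=u^{t-1}e^{-u}/\Gamma(t)$ on $(0,\infty)$. They satisfy $\gamma_t(u)\ge c\,\epsilon u^{\epsilon-1}$ for $\epsilon/2\le t\le\epsilon$ and $0<u\le D$. Thus the kernel is at most
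$$
\frac C\epsilon\int_0^\epsilon\gamma_t(|u|)\gamma_t(|v|)\,dt.
$$
Restricted to any one quadrant, the functions $\gamma_t(|u|)\gamma_t(|v|)$ form a continuous convolution semigroup of probability densities. We conclude by the Hopf--Dunford--Schwartz theorem \cite[VIII.7]{DS}. This states that if $(P_t)$ is a strongly continuous semigroup on $L^1$, contractive on $L^1$ and $L^\infty$, then $\sup_{\epsilon>0}|\frac1\epsilon\int_0^\epsilon P_tF\,dt|$ obeys the claimed bounds.
\end{proof}

\begin{lem}\label{linear}
Let $F\in L^1(\Omega)$.
\begin{itemize}
\item[(i)] Almost every $x\in\Omega$ is a regular point of $F$.
\item[(ii)] If $F=G_s*g$ on $\Omega$, with $g\in L^p$ and $1<p<\infty$, then the points which are not regular form a set of zero $C_{s,p}$-capacity.
\item[(iii)] At a regular point, $\RN\big[\T_k[F](x)\big]\to F(x)$, and
$$\limsup_{N\to\infty}\AN[F](x)\le C|F(x)|.$$
\end{itemize}
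\end{lem}

\begin{proof}
By Lemma~\ref{maximal} we have $\AN[1]\le C$. As $\nabla\phi_x$ vanishes only at $x$, the region $|z-x|>r$ contributes $O(1/\log N)$ to $\AN[1](x)$, for each $r>0$. So every point is regular for a bounded continuous function $F'$, and
$$
\limsup_{N\to\infty}\AN[F-F(x)](x)\le\M[F-F'](x)+C|F(x)-F'(x)|.
$$
Part (i) follows from the weak type estimate and density.

For (ii), take $F=G_s*g$ and $F'=G_s*g'$ with $g'$ a Schwartz function. The right-hand side is then at most $G_s*\big(\M[g-g']+C|g-g'|\big)(x)$. This exceeds $\lambda$ on a set of capacity at most $C\lambda^{-p}\|g-g'\|_p^p$, which is as small as we like.

For (iii), take $\chi\in C_0^\infty(\Omega)$ with $\chi(x)=F(x)$. Then $\T_k[\chi](x)\to F(x)$, and by Lemma~\ref{means},
$$
\big|\RN\big[\T_k[F-\chi](x)\big]\big|\le C\AN[F-\chi](x)+\frac{\|F-\chi\|_1}{\log N}\to0.
$$
The last assertion follows from $\AN[1]\le C$.
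\end{proof}

We turn to the remainder.

\begin{thm}\label{remainder}
Suppose that $x\in\Omega$ satisfies
\begin{equation}\label{good}
\sup_N\AN[V](x)<\infty\quad\text{and}\quad\lim_{\delta\to0}\,\limsup_{N\to\infty}\AN\big[(U_\delta^2-1)V\big](x)=0.
\end{equation}
Then $\RN\big[B_k(x)-\T_k[V](x)\big]\to0$ as $N\to\infty$.
\end{thm}

Until this is proved we translate so that $x=0$, and note that $d(z)\le|z|^2/4$. We take $\delta$ so small that $\|\Ld\|_{\HH\to\HH}\le1/4$ and $\sup_N\AN[U_\delta^2V](0)<\infty$. The latter gives $\int_{d\le1/N}U_\delta|V|\le CN^{-1}\log^2N$. Summing over dyadic $N$, we find that
\begin{equation}\label{weight}
\int\frac{U_\delta|V|}{|z|}\le\int\frac{U_\delta|V|}{\sqrt d}<\infty.
\end{equation}
By the monotonicity of $U_\delta$ and dominated convergence,
\begin{equation}\label{Idelta}
I_\delta:=\iint_{|z-\eta|\le2\delta}\frac{(U_\delta|V|)(z)\,(U_\delta|V|)(\eta)}{\sqrt{d(z)d(\eta)}}\,dz\,d\eta\to0\quad\text{as }\delta\to0.
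\end{equation}

We need three lemmas. The first will take care of the smooth parts of the Cauchy kernels.

\begin{lem}\label{osc}
Let $\alpha\in C^1(\overline Q)$, $z\in\Omega$ and $k\ne0$. Then
$$
\Big|\int_Q\frac{\alpha(\omega)e^{-ik\phi(\omega)}}{z-\omega}\,d\omega\Big|+\Big|\int_Q\frac{\alpha(\omega)e^{-ik\phi(\omega)}}{\overline z-\overline\omega}\,d\omega\Big|\le\frac{C\|\alpha\|_{C^1}}{|k||z|}.
$$
\end{lem}

\begin{proof}
By conjugation it is enough to bound the first integral. Define the smooth function
$$
Y=-\frac{16\pi}{|k|}\int_0^\infty\dz W_{a,-1/k}\,da.
$$
By the heat equation, $\dc Y=\frac{4\pi}{|k|}W_{0,-1/k}=e^{-ik\phi}$. Integrating \eqref{gauss} over $a\le1/|k|$ and $a\ge1/|k|$ separately gives $|Y(z)|\le C/(|k||z|)$. The Cauchy--Pompeiu formula for $\alpha Y$ in $Q$ now bounds our integral by
$$
\frac{C\|\alpha\|_{C^1}}{|k|}\Big(\frac1{|z|}+1+\int_Q\frac{d\omega}{|\omega||z-\omega|}\Big),
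$$
where the second term comes from $\partial Q$. Since $|z|\le|\omega|+|z-\omega|$, the last integral is at most $C/|z|$.
\end{proof}

\begin{lem}\label{level}
Let $\zeta\in Q$, $c\in\R$ and $0<h\le1/2$. Then
$$
\int_{\{\omega\in Q\,:\,|\phi(\omega)-c|_\TT\le h\}}\frac{|\zeta|}{|\omega-\zeta|}\,d\omega\le Ch\log\frac1h.
$$
\end{lem}

\begin{proof}
The integrand is at most $1+|\omega|/|\omega-\zeta|$. Write $\omega=(u,v)$ and $\zeta=(u_0,v_0)$ in the rotated coordinates. By symmetry we may restrict to $|v|\le|u|\le D$. For fixed $u$, the admissible $v$ form a set of measure at most $C\min\{1,h/|u|\}$. Integrating in $u$ deals with the constant term.

For the other term, the integral in $v$ is at most
$$
C|u|\log\Big(1+\frac{Ch}{|u||u-u_0|}\Big)\le CD\log\Big(1+\frac{Ch}{D|u-u_0|}\Big),
$$
because $r\log(1+b/r)$ increases with $r$. The integral of this over $|u|\le D$ is $O(h\log\frac1h)$.
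\end{proof}

The $n$th term of the Born series is an integral over chains
$$
(z_0,\omega_1,z_1,\dots,\omega_n,z_n),\qquad z_j\in\Omega,\quad\omega_j\in Q,
$$
with phase $k\Phi_n$, where
$$
\Phi_n=\phi(z_0)-\phi(\omega_1)+\phi(z_1)-\dots-\phi(\omega_n)+\phi(z_n).
$$
Let $\lambda_n$ be the measure on these chains with density
$$
|V(z_0)|\prod_{j=1}^n\kappa_\delta(z_{j-1}-\omega_j)\,\kappa_\delta(\omega_j-z_j)\,|V(z_j)|.
$$
The total mass of all the $\lambda_n$ is at most $\int U_\delta|V|<\infty$. The following is the key estimate.

\begin{lem}\label{chain}
For $0<h\le1/2$, and with $C$ independent of $\delta$,
$$
\sum_{n\ge1}\lambda_n\big\{|\Phi_n|_\TT\le h\big\}\le\int_{d\le2h}(U_\delta^2-1)|V|+CI_\delta\,h\log\frac1h.
$$
\end{lem}

\begin{proof}
The marginal of $\lambda_n$ in the variable $z_i$ has density $\Ld^i[1]\,\Ld^{n-i}[1]\,|V|$. Summing over $0\le i\le n$ and $n\ge1$, we see that the chains with $d(z_i)\le2h$ for some $i$ contribute at most the first term on the right.

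Consider then a chain with $|\Phi_n|_\TT\le h$ and $d(z_i)>2h$ for all $i$. Let $\rho$ be the length of the longest of its $2n$ links. This link joins some $\omega_j$ to one of $z_{j-1}$, $z_j$. We call that point $\zeta'$, and the other one $\zeta$.

Every point of the chain has modulus at most $|\zeta|+2n\rho$. So the values of $\phi$ at the two ends of a link differ by at most $\frac12\rho(|\zeta|+2n\rho)$. For each $i$, the quantity $\Phi_n-\phi(z_i)$ is a sum of $n$ such differences. As $|\Phi_n|_\TT\le d(z_i)/2$, we obtain
$$
d(z_i)\le2n^2\rho(|\zeta|+\rho),\qquad0\le i\le n.
$$
If $\rho\le|\zeta|$, both $d(\zeta)$ and $d(\zeta')$ are at most $4n^2\rho|\zeta|$. If $\rho>|\zeta|$, we have $d(\zeta')\le4n^2\rho^2$ and $d(\zeta)\le|\zeta|^2/4$. In both cases $\sqrt{d(\zeta)d(\zeta')}\le4n^2\rho|\zeta|$, and so
$$
\kappa_\delta(\omega_j-\zeta')\,\kappa_\delta(\omega_j-\zeta)\le\frac{4n^2\chi_{\{|\zeta-\zeta'|\le2\delta\}}}{\sqrt{d(\zeta)d(\zeta')}}\,\frac{|\zeta|}{|\omega_j-\zeta|}.
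$$

We insert this in the density of $\lambda_n$, keep only the constraint $|\Phi_n|_\TT\le h$, and integrate in $\omega_j$ using Lemma~\ref{level}. Then we integrate out the parts of the chain before $z_{j-1}$ and after $z_j$. Summing over the position of the longest link, these chains have measure at most
$$
Cn^2h\log\frac1h\ \sum_{j=1}^n\iint_{|z-\eta|\le2\delta}\frac{(\Ld^{j-1}[1]\,|V|)(z)\,(\Ld^{n-j}[1]\,|V|)(\eta)}{\sqrt{d(z)d(\eta)}}\,dz\,d\eta.
$$
Since $n^2\le C2^{j-1}2^{n-j}$, the sum over $n$ is at most $CI_\delta\,h\log\frac1h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{remainder}]
Fix $\delta$ as above. Take a smooth radial function $0\le\vartheta\le1$, supported in $|z|\le\delta$ and equal to one near the origin. Let $K_k^0$ be the kernel obtained by inserting $\vartheta(z-\omega)\vartheta(\omega-\eta)$ in the integral \eqref{kernel}. Let $\Sk_k^0$ and $\widetilde\Sk_k^0$ be defined as $\Sk_k$, with the kernels $K_k^0(z,\eta)$ and $K_k^0(\eta,z)$ respectively. These two operators are transposes of each other for the pairing $\int e^{ik\phi}VF_1F_2$.

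Both are dominated by $\Ld$, so their Neumann series converge for every $k\in\Z$. They also tend to zero in norm as $|k|\to\infty$. Indeed, they have the same norm, and the proof of Lemma~\ref{contract} applies to $\Sk^0_k$ because the cut-off changes $\CC$ by a Hilbert--Schmidt operator. Define
$$
B_k^0=\T_k\big[V(\I-\Sk_k^0)^{-1}[1]\big](0),\qquad1+\widetilde w=(\I-\widetilde\Sk_k^0)^{-1}[1].
$$

First we show that $B_k(0)-B_k^0\to0$. We have
\begin{equation}\label{resolvent}
1+w=(\I-\Sk_k^0)^{-1}\Big[1+(\Sk_k-\Sk_k^0)[1+w]\Big].
\end{equation}
Since $|K_k-K_k^0|\le C_\delta$, the function in the outer brackets is bounded, uniformly for large $|k|$. Thus the functions
$$
y=e^{ik\phi}V(1+w),\qquad\widetilde y=e^{ik\phi}V(1+\widetilde w)
$$
satisfy $|y|+|\widetilde y|\le C_\delta U_\delta|V|$. Pairing \eqref{resolvent} with $1$ gives
$$
B_k(0)-B_k^0=\frac{|k|}{4\pi}\iint\widetilde y(z)\,(K_k-K_k^0)(z,\eta)\,y(\eta)\,dz\,d\eta.
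$$
Set
$$
\alpha(\omega)=\int\frac{1-\vartheta(\omega-\eta)}{\overline\omega-\overline\eta}\,y(\eta)\,d\eta,\qquad\widetilde\alpha(\omega)=\int\frac{1-\vartheta(z-\omega)}{z-\omega}\,\widetilde y(z)\,dz.
$$
By Fubini's theorem, $4\pi^2$ times the double integral is equal to
$$
\int\widetilde y(z)\int_Q\frac{\alpha(\omega)e^{-ik\phi(\omega)}}{z-\omega}\,d\omega\,dz+\int y(\eta)\int_Q\frac{\vartheta(\omega-\eta)\widetilde\alpha(\omega)e^{-ik\phi(\omega)}}{\overline\omega-\overline\eta}\,d\omega\,d\eta.
$$
So Lemma~\ref{osc} yields
$$
|B_k(0)-B_k^0|\le C_\delta\big(\|\alpha\|_{C^1(\overline Q)}+\|\widetilde\alpha\|_{C^1(\overline Q)}\big)\int\frac{U_\delta|V|}{|z|},
$$
and the integral is finite by \eqref{weight}. The kernels which define $\alpha$ and $\widetilde\alpha$ are smooth. The contributions of $Vw$ and $V\widetilde w$ to the $C^1$-norms tend to zero, as these functions tend to zero in $L^1$. The contribution of $e^{ik\phi}V$ tends to zero by \eqref{RL} and equicontinuity. This proves the claim.

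It remains to bound the means of $B_k^0-\T_k[V](0)$. Expanding the Neumann series,
$$
B_k^0-\T_k[V](0)=\frac{|k|}{4\pi}\sum_{n\ge1}\int e^{ik\Phi_n}\,d\nu_n,\qquad k\in\Z,
$$
where the complex measures $\nu_n$ are independent of $k$ and satisfy $|\nu_n|\le\lambda_n$. By Lemma~\ref{means}, up to a term which tends to zero, the means are bounded by a constant multiple of
$$
\frac1{\log^2N}\sum_{n\ge1}\int\frac{d\lambda_n}{|\Phi_n|_\TT+1/N}=\frac1{\log^2N}\int_0^\infty\frac{\sum_{n\ge1}\lambda_n\{|\Phi_n|_\TT\le h\}}{(h+1/N)^2}\,dh.
$$
The range $h>1/2$ contributes $O(1/\log^2N)$. For $h\le1/2$ we use Lemma~\ref{chain} and the bound $\int_0^{1/2}h\log\frac1h\,(h+1/N)^{-2}dh\le C\log^2N$. Altogether,
$$
\limsup_{N\to\infty}\big|\RN\big[B_k(0)-\T_k[V](0)\big]\big|\le C\limsup_{N\to\infty}\AN\big[(U_\delta^2-1)V\big](0)+CI_\delta,
$$
with $C$ independent of $\delta$. Letting $\delta\to0$, we conclude by \eqref{good} and \eqref{Idelta}.
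\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{linear}(iii) and Theorem~\ref{remainder}, the formula holds at every regular point of $V$ which satisfies the second condition of \eqref{good}.

By Lemma~\ref{majorant}, the functions $F_j=(U_{1/j}^2-1)|V|$ are integrable for large $j$ and decrease to zero almost everywhere. By Lemma~\ref{linear}(i), almost every $x$ is regular for $V$ and for all of these $F_j$, and has $F_j(x)\to0$. At such a point,
$$
\limsup_{N\to\infty}\AN[F_j](x)\le CF_j(x)\to0.
$$
As $U_\delta$ is monotone in $\delta$, this gives \eqref{good} and the first assertion.

If $V$ is in the Kato class, then $U_\delta\to1$ uniformly, so \eqref{good} holds at every regular point of $V$. This applies to $V\in L^p$ with $p>1$, and the second assertion follows from Lemma~\ref{linear}(ii).
\end{proof}

\section{Proof of Theorem~\ref{plain}}

By \cite[Theorem 4.1]{AFR}, if $V\in H^\sigma$ is supported in $\Omega$ and $0<\sigma<1$, then $\T_k[Vw](x)\to0$ as $k\to\infty$, for every $x\in\Omega$. The function $w$ there is given by the same Neumann series as ours. Since $L^{s,p}\subset H^{s+1-2/p}$, this applies here, and by \eqref{split},
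\begin{equation}\label{AFRrem}
\lim_{k\to\infty}\big(B_k(x)-\T_k[V](x)\big)=0,\qquad x\in\Omega.
\end{equation}
For the main term we use the Kolmogorov--Seliverstov--Plessner method, as in \cite{C,BBCR,AFR}. In \cite{AFR} the kernel is estimated in each variable separately. The gain comes from the following isotropic bound.

\begin{lem}\label{iso}
Let $1\le\beta<2$. Then, uniformly in $\epsilon>0$ and $t\in\R$,
$$
\int_0^\infty a^{\beta/2-1}|W_{a+\epsilon,t}(z)|\,da\le C|z|^{\beta-2}.
$$
\end{lem}

\begin{proof}
Where $a+\epsilon\ge|t|$, \eqref{gauss} gives $|W_{a+\epsilon,t}(z)|\le\min\{a^{-1},8|z|^{-2}\}$, which suffices. Where $a+\epsilon<|t|$, it gives the bound $|t|^{-1}e^{-a|z|^2/8t^2}$. So this range contributes at most
$$
C\min\big\{|t|^{\beta/2-1},\ |t|^{\beta-1}|z|^{-\beta}\big\}.
$$
We use the first entry if $|t|\ge|z|^2$. Otherwise we use the second, recalling that $\beta\ge1$.
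\end{proof}

\begin{thm}\label{fractal}
Let $1<p\le2$ and $\beta=sp\in[1,2)$. Let $\mu$ be a compactly supported positive measure with $\sup_z\int|x-z|^{\beta-2}d\mu(x)\le1$. Then, uniformly in $\epsilon>0$,
$$
\Big\|\sup_{t\in\R}|W_{\epsilon,t}*G_s*g|\Big\|_{L^p(d\mu)}\le C\|g\|_{L^p(\R^2)}.
$$
\end{thm}

\begin{proof}
By continuity in $t$ and monotone convergence, we may replace the supremum by evaluation at a Borel function $t(x)$ with finitely many values. For $\beta/2\le\operatorname{Re}\sigma\le\beta$, consider the analytic family
\begin{align*}
J_\sigma g(x)&=\big(W_{\epsilon,t(x)}*(\I-\Delta)^{-\sigma/2}g\big)(x)\\
&=\frac1{\Gamma(\sigma/2)}\int_0^\infty a^{\sigma/2-1}e^{-a}\,(W_{a+\epsilon,t(x)}*g)(x)\,da.
\end{align*}
When $\operatorname{Re}\sigma=\beta$, Lemma~\ref{iso} shows that $J_\sigma:L^1\to L^1(d\mu)$ has norm at most $C/|\Gamma(\sigma/2)|$, which grows at most exponentially. When $\operatorname{Re}\sigma=\beta/2$, the operator $J_\sigma J_\sigma^*$ on $L^2(d\mu)$ has kernel
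$$
\frac1{\Gamma(\beta/2)}\int_0^\infty a^{\beta/2-1}e^{-a}\,W_{a+2\epsilon,\,t(x)-t(y)}(x-y)\,da.
$$
By Lemma~\ref{iso} this is $O(|x-y|^{\beta-2})$, so $J_\sigma:L^2\to L^2(d\mu)$ is uniformly bounded by Schur's test. Stein's interpolation theorem for analytic families \cite{St} then bounds $J_{\beta/p}$ from $L^p$ to $L^p(d\mu)$.
\end{proof}

To finish the proof, let $E$ be as in Theorem~\ref{plain}. It is a Borel set by \eqref{AFRrem}. If $C_{\beta/2,2}(E)>0$, then some compact subset of $E$ carries a nonzero measure $\mu$ as in Theorem~\ref{fractal}, namely a multiple of its equilibrium measure \cite[Chapter 2]{AH}.

Write $V=G_s*g$, and let $V'=G_s*g'$ with $g'$ a Schwartz function. As $V-V'$ is integrable, $W_{\epsilon,1/k}*(V-V')\to\T_k[V-V']$ everywhere as $\epsilon\to0$. Also $W_{\epsilon,0}*G_s\to G_s$ away from the origin. By Theorem~\ref{fractal} and Fatou's lemma,
$$
\Big\|\sup_{k\ge1}|\T_k[V-V']|+G_s*|g-g'|\Big\|_{L^p(d\mu)}\le C\|g-g'\|_p.
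$$
Since $\T_k[V']\to V'$ everywhere, the function on the left dominates
$$
\limsup_{k\to\infty}|\T_k[V]-V|.
$$
Letting $g'\to g$ we find that $\mu(E)=0$, which is a contradiction.\hfill$\Box$

\section{Proof of Theorem~\ref{sharp}}

We construct a potential which alternates between zero and one on smaller and smaller neighbourhoods of $E$.

Given an open set $O\supset E$, there are functions $f\in C_0^\infty(O)$, of arbitrarily small $L^{s,p}$-norm, with $0\le f\le1$ and $f=1$ near $E$. We recall the standard argument. Take $g\ge0$ of small $L^p$-norm with $G_s*g\ge3$ on $E$. By lower semicontinuity $G_s*g>2$ near $E$, and after mollifying $g$ we may suppose that $G_s*g$ is also smooth. Let $\tau:\R\to[0,1]$ be smooth, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$. The truncation theorem \cite[Theorem 3.3.3]{AH} gives $\|\tau(G_s*g)\|_{L^{s,p}}\le C\|g\|_p$. It remains to multiply by a cut-off function, chosen in terms of $O$ and $E$ alone.

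We choose such functions $f_1,f_2,\dots\in C_0^\infty(\Omega)$ inductively, with
$$
\|f_j\|_{L^{s,p}}\le2^{-j},\qquad\operatorname{supp}f_{j+1}\subset\{f_j=1\}.
$$
The smooth function $V_j=\sum_{i\le j}(-1)^{i+1}f_i$ is equal to one on $E$ for odd $j$, and to zero for even $j$. Once $V_j$ is chosen, take $N_j>N_{j-1}$ such that
$$
\big\|\mathrm R_{N_j}\big[\T_k[V_j]\big]-V_j\big\|_\infty\le1/j.
$$
The map $F\mapsto\mathrm R_{N_j}[\T_k[F]]$ is bounded from $L^1$ to $L^\infty$, say with norm $C_j$. As $E$ has Lebesgue measure zero, we can choose $f_{j+1}$ with $C_j\|f_{j+1}\|_1\le1/j$.

Let $V$ be the limit of the $V_j$ in $L^{s,p}$. Then $0\le V\le1$, so the standing assumptions hold. Moreover $|V-V_j|\le f_{j+1}$ almost everywhere, and hence
$$
\big|\mathrm R_{N_j}\big[\T_k[V](x)\big]-V_j(x)\big|\le2/j.
$$
Thus $\RN[\T_k[V](x)]$ accumulates at both zero and one, for every $x\in E$. As $V$ is bounded, \eqref{good} holds at every point. By Theorem~\ref{remainder}, $\RN[B_k(x)]$ has no limit on $E$.

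Finally, let $s$ and $p$ be as in Theorem~\ref{plain}, and suppose that $B_k(x)$ converges as $k\to\infty$ for some $x\in E$. By \eqref{AFRrem}, so does $\T_k[V](x)$. Since $V$ is real, $\T_{-k}[V]=\overline{\T_k[V]}$. Then $\RN[\T_k[V](x)]$ converges, which is a contradiction.\hfill$\Box$

\end{document}
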